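\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dist}{dist}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\title[Variation and jump inequalities]{Variation and jump inequalities for semigroups with gaussian bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove L\'epingle's variation inequality, and the endpoint jump inequality, for analytic semigroups with $L^2$ quadratic estimates and gaussian upper bounds. The bounds may be pointwise or only of $L^{p_0}$--$L^{q_0}$ type. Positivity, contractivity and regularity of the kernel are not required. The inequalities hold in weighted $L^p$ spaces, and in weak form at the lower endpoint. As an application, we obtain the sharp $\sqrt{\log N}$ bound for the maximum of $N$ spectral multipliers of any selfadjoint operator with a gaussian heat kernel bound. The proofs turn the averaging technique of Cacciafesta and D'Ancona \cite{CD} into an optional stopping theorem.
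\end{abstract}

\maketitle

\section{Introduction}

It is a basic question how much the solution $e^{-tL}f(x)$ of a parabolic equation can oscillate in time at a fixed point $x$. For a family of vectors $u=(u_t)$, oscillation is measured by the \emph{$r$-variation}
\[
\cV_r(u)=\sup_{t_0<\dots<t_k}\Big(\sum_i|u_{t_i}-u_{t_{i-1}}|^r\Big)^{1/r}
\]
and by the \emph{jump function} $\cN_\lambda(u)$. The latter is the supremum of the $k$ for which there exist $t_1<t_1'\le t_2<\dots\le t_k<t_k'$ with $|u_{t_i'}-u_{t_i}|>\lambda$ for all $i$. For martingales, L\'epingle \cite{Le} proved that $\cV_r$ is bounded on $L^p$ when $r>2$. This fails for $r=2$, where the right substitute is a bound for $\lambda\cN_\lambda^{1/2}$ uniform in $\lambda$ \cite{PX}, \cite{Bo}. For semigroups we write $\cV_rf(x)$ and $\cN_\lambda f(x)$ for these quantities computed on $u_t=e^{-tL}f(x)$, $t>0$. The following general result is due to Le Merdy and Xu.

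\begin{theorem}[\cite{LMX}]\label{the:LMX}
Let $e^{-tL}$ be a bounded analytic semigroup on $L^p$, $1<p<\infty$, such that each $e^{-tL}$ is dominated by a positive contraction of $L^p$. Then $\|\cV_rf\|_{L^p}\le C\|f\|_{L^p}$ for every $r>2$.
\end{theorem}

Symmetric Markov semigroups had been treated in \cite{JR}, and endpoint jump inequalities in the Markov setting are in \cite{MSZ}. These results rest on dilation theorems, hence on positivity and contractivity. A second method compares the semigroup with the dyadic martingale \cite{JSW}, and needs a smooth kernel which preserves constants. Results for particular operators are obtained from these two methods, see e.g.\ \cite{BFHR}. Deleaval and Kriegler \cite{DK} derive variational bounds for spectral multipliers from a H\"ormander calculus, but square function arguments of this kind only control multipliers vanishing at the origin, and $e^{-tL}$ is not one of them. As far as we know, it has remained open whether a gaussian upper bound implies L\'epingle's inequality, even on $L^2$ and for selfadjoint $L$.

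For bounded functions $g(\sqrt H)$ of a selfadjoint operator, Cacciafesta and D'Ancona \cite{CD}, building on work of Hebisch and of Auscher and Martell, showed that a gaussian bound suffices for a weighted theory. They replace the average over a ball of radius $r$ by an operator $\psi(r\sqrt H)$. This operator commutes with $g(\sqrt H)$ and is dominated by the maximal function, so the regularity of the kernel never enters. In their problem the $L^2$ estimate comes from the spectral theorem, while in ours it is the missing step. We shall see that the same substitution produces it, and this gives a positive answer to the question above in considerable generality.

Let $(X,d,\mu)$ be a metric space with a Borel regular measure. We write $|E|=\mu(E)$ and assume
\[
0<|B(x,\lambda t)|\le C\lambda^n|B(x,t)|<\infty,\qquad \lambda\ge1 .
\]
Functions on a measurable set $\Omega\subseteq X$ are extended by zero, and may take values in a finite dimensional Hilbert space. We use the averages
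\[
\av{f}_{p,E}=\Big(\frac1{|E|}\int_E|f|^p\Big)^{1/p},\qquad
A^M_th(x)=\frac1{|B(x,t)|}\int\Big(1+\frac{d(x,y)}t\Big)^{-M}h(y)\,d\mu(y).
\]
Fix $m>0$ and $1\le p_0<2<q_0\le\infty$, and put $P_t=e^{-t^mL}$, $D_t=t^mLP_t$.

\medskip
\textsc{Assumption (H)}. $-L$ generates a bounded analytic semigroup on $L^2(\Omega)$, and for $f\in L^2(\Omega)$
\begin{gather}
\int_0^\infty\big(\|D_tf\|_{L^2}^2+\|D_t^*f\|_{L^2}^2\big)\frac{dt}t\le C\|f\|_{L^2}^2,\label{eq:quad}\\
\av{P_tf}_{q_0,B(x,t)}\le C_M\big(A_t^M|f|^{p_0}(x)\big)^{1/p_0}
\quad\text{for all $x\in X$ and $t,M>0$.}\label{eq:off}
\end{gather}

\begin{remark}
Condition \eqref{eq:quad} holds if $L$ is nonnegative selfadjoint, or is defined by a sectorial form \cite{Mc}. A pointwise gaussian or subgaussian bound gives \eqref{eq:off} with $p_0=1$, $q_0=\infty$. Another example is a divergence form system of order $m$ with bounded measurable complex coefficients, satisfying the homogeneous G\aa rding inequality, with Dirichlet conditions on an arbitrary open subset of $\mathbb{R}^n$. By the method of \cite{Da} (see also \cite{BK}) it satisfies (H) with $p_0=\frac{2n}{n+m}$, $q_0=\frac{2n}{n-m}$ if $n>m$, and with $p_0=1$, $q_0=\infty$ if $n<m$.
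\end{remark}

Since $e^{-tL}f$ is analytic in $t$, we can choose it smooth in $t$ for a.e.\ $x$. We denote by $A_p$ and $RH_{s'}$ the Muckenhoupt and reverse H\"older classes, defined with balls, and $A_\infty=\bigcup_pA_p$. Our main result is the following.

\begin{theorem}\label{the:main}
Assume \emph{(H)}. Let $r>2$, $p_0<p<q_0$, and $w\in A_{p/p_0}\cap RH_{s'}$ with $1\le s<q_0/p$. Then for all $f\in L^2(\Omega)$
\begin{equation}\label{eq:main}
\|\cV_rf\|_{L^p(w)}+\sup_{\lambda>0}\|\lambda(\cN_\lambda f)^{1/2}\|_{L^p(w)}\le C\|f\|_{L^p(w)}.
\end{equation}
For $p=p_0$ the same estimate holds with $L^{p_0,\infty}(w)$ norms on the left.
\end{theorem}

\begin{remark}
Every $A_\infty$ weight is in some class $RH_{s'}$. Thus a pointwise gaussian bound gives \eqref{eq:main} for all $1<p<\infty$ and $w\in A_p$, and weak type $(1,1)$ for $w\in A_1$. When $q_0<\infty$, the semigroup need not be dominated by any Hardy--Littlewood maximal function. In that case the theorem also provides a bound for $\sup_t|e^{-tL}f|$ and the a.e.\ convergence $e^{-tL}f\to f$, which we have not found in the literature in this generality.
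\end{remark}

As for martingales, the oscillation is in fact controlled by a square function, namely
\[
G_Mf(x)=\Big(\int_0^\infty A_t^M\big(|D_tf|^2\big)(x)\frac{dt}t\Big)^{1/2}.
\]

\begin{theorem}\label{the:sq}
Assume \emph{(H)}, and let $r>2$, $M>0$, $f\in L^2(\Omega)$.

\emph{(i)} If $0<p<\infty$ and $w\in A_\infty\cap RH_{s'}$ with $1\le s<q_0/p$, the left hand side of \eqref{eq:main} is at most $C\|G_Mf\|_{L^p(w)}$. The same is true with $L^{p,\infty}(w)$ norms on both sides.

\emph{(ii)} If $q_0=\infty$, then for every ball $B$ of radius $\rho$ and all $\sigma,\tau>0$
\[
\big|\big\{x\in B:\ \cV_r\big(e^{-tL}f(x):0<t\le\rho^m\big)>\tau\sigma,\ G_Mf(x)\le\sigma\big\}\big|\le Ce^{-c\tau^2}|B|.
\]
\end{theorem}

\begin{remark}
The variation in (ii) dominates $|f-P_\rho f|$, so (ii) is an estimate of Chang--Wilson--Wolff type \cite{CWW}. For selfadjoint operators such an estimate was obtained in \cite{CDWY}, assuming that the heat kernel is H\"older continuous. We need no continuity. However, $G_M$ is larger than the area function used there, so (ii) does not formally contain that result.
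\end{remark}

Grafakos, Honz\'ik and Seeger \cite{GHS} proved that the maximum of $N$ H\"ormander multipliers on $\mathbb{R}^n$ has norm $O(\sqrt{\log N})$, which is optimal \cite{CGHS}. Chen, Lin and Yan \cite{CLY} extended this to selfadjoint operators having a harmonic function whose Doob transform satisfies two-sided gaussian bounds. We can remove that hypothesis. Fix a nonzero $\phi\in C_c^\infty(0,\infty)$.

\begin{corollary}\label{cor:mult}
Let $\Omega$ be open, $m\ge2$, and let $H$ be a nonnegative selfadjoint operator on scalar valued $L^2(\Omega)$ with
\[
|e^{-t^mH}(x,y)|\le C|B(x,t)|^{-1}\exp\big(-c\,(d(x,y)/t)^{m/(m-1)}\big).
\]
Let $\alpha>n/2$, and let $F_1,\dots,F_N$ satisfy $F_i(0)=0$ and $\sup_{t>0}\|\phi\,F_i(t\,\cdot)\|_{W^{\alpha,\infty}}\le1$. Then, for $p_\alpha=\max\{1,n/\alpha\}<p<\infty$ and $w\in A_{p/p_\alpha}$,
\[
\big\|\max_{i\le N}|F_i(H)f|\big\|_{L^p(w)}\le C\sqrt{\log(1+N)}\,\|f\|_{L^p(w)}.
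\]
\end{corollary}

\begin{remark}
The usual proof of the jump inequality \cite{PX}, \cite{Bo} stops a martingale each time it has moved by $\lambda$. For a rough kernel such a rule is not adapted to any filtration. We stop instead when the increment is large in the mean on a dyadic cube. To estimate the stopped increments we restrict Calder\'on's formula to a stopping region, as in the theory of tent spaces \cite{CMS}, and recover its partial sums with the averages $P_t$, in the spirit of \cite{CD}. Pointwise values are then reached by chaining, a device familiar from orthogonal series with moments of order greater than two (see e.g.\ \cite{Mo}).
\end{remark}

Section \ref{sec:stop} contains the off-diagonal estimates and the optional stopping lemma. Theorems \ref{the:main} and \ref{the:sq} are proved in Section \ref{sec:var}, and Corollary \ref{cor:mult} in Section \ref{sec:mult}. The bound for $G_M$ that we need is of a standard type, and is proved in the Appendix.

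\section{Off-diagonal estimates and stopped increments}\label{sec:stop}

Let $\cM$ be the uncentered maximal operator and $\cM_pf=(\cM|f|^p)^{1/p}$. For $M>n$ and $h\ge0$, doubling gives
\begin{equation}\label{eq:A}
A_t^Mh\lesssim\cM h,\qquad A^M_th(y)\lesssim(1+d(x,y)/t)^{M+n}A_t^Mh(x).
\end{equation}
Since $G_M$ decreases with $M$, we may fix $M$ large in terms of $n$, and we write $G=G_M$. We say that $T\in\cO_t$ if $T$ satisfies \eqref{eq:off} in place of $P_t$, with constants depending only on the data. We write $T\in a\cO_t$ if $a^{-1}T\in\cO_t$.

\begin{lemma}\label{lem:off}
If $k\ge0$ is a fixed integer and $\tau\simeq t^m$, then $(t^mL)^ke^{-\tau L}\in\cO_t$. In particular, for $s\le t$ and a fixed integer $\nu\ge1$,
\begin{equation}\label{eq:orth}
(1-P_s)^\nu D_t\in(s/t)^{m\nu}\cO_t,\qquad P_tD_s\in(s/t)^m\cO_t .
\end{equation}
\end{lemma}

\begin{proof}
For $k=0$ use \eqref{eq:off} and doubling. Let $f,g$ be unit vectors of $L^2$ supported in two balls of radius $t$ at distance $\rho$. The function $(e^{-zL}f,g)$ is bounded on a sector, and for every $M'$ it is $O((1+\rho/t)^{-M'})$ when $z\simeq t^m$ is real. By the two constants theorem, applied in two half discs, it is $O((1+\rho/t)^{-M'/2})$ on a disc with center $\tau/3$ and radius $\simeq t^m$. Cauchy's formula gives the same bound for $((t^mL)^ke^{-\tau L/3}f,g)$. We compose on both sides with $e^{-\tau L/3}\in\cO_t$ and sum over a covering of $X$ by balls of radius $t$. Since $M'$ is arbitrary, this proves the first claim. Then \eqref{eq:orth} follows, using $1-P_s=\int_0^{s^m}Le^{-\tau L}d\tau$.
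\end{proof}

We use a system of dyadic cubes \cite{Ch}, \cite{HK}. There are $\theta\in(0,1/2]$ and nested partitions $\cD_l$ of $X$, $l\in\mathbb{Z}$, such that each $R\in\cD_l$ satisfies
\[
B(x_R,ct_l)\subseteq R\subseteq B(x_R,Ct_l),\qquad t_l=\theta^l .
\]
A cube is always considered together with its generation $k(R)$. We write $Q\prec R$ if $Q\subseteq R$ and $k(Q)>k(R)$, and $Q\preceq R$ if also $Q=R$ is allowed. Put $J_l=(t_{l+1},t_l]$.

Suppose that $T_t\in\cO_{t_k}$ for $t\in J_l$, and let $h=(\int_{J_l}|g_t|^2dt/t)^{1/2}$. By Minkowski's inequality, for $R\in\cD_k$ and every $M'$,
\begin{equation}\label{eq:basic}
\Big\langle\int_{J_l}|T_tg_t|\frac{dt}t\Big\rangle_{q_0,R}\lesssim\big(A_{t_k}^{M'}h^{p_0}(x_R)\big)^{1/p_0}.
\end{equation}
For $M'>n$ the right hand side is bounded by a multiple of $\inf_R\cM_{p_0}h$, and also of $(A^{M'}_{t_k}h^2(x_R))^{1/2}$.

Given $f\in L^2(\Omega)$, define
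\[
h_l=\Big(\int_{J_l}|D_tf|^2\frac{dt}t\Big)^{1/2},\qquad
\gamma_R=\gamma_R(f)=\big(A^M_{t_l}h_l^2(x_R)\big)^{1/2}\quad(R\in\cD_l).
\]
By \eqref{eq:A} we have $Gf(x)^2\simeq\sum_{R\ni x}\gamma_R^2$. The role of the martingale is played by
\[
U_l=(1+2t_l^mL)e^{-2t_l^mL}f .
\]
Differentiating in $t$, we find
\begin{equation}\label{eq:incr}
U_{l+1}-U_l=4m\int_{J_l}D_tD_tf\,\frac{dt}t .
\end{equation}
To compare it with the semigroup, let $u(t)=e^{-2t^mL}f$ and
\[
z(t)=u(t)-U_l\quad(t\in J_l),\qquad v_l=|z(t_l)|+\int_{J_l}|u'(t)|\,dt .
\]

\begin{lemma}\label{lem:short}
For $R\in\cD_l$ we have $\av{U_{l+1}-U_l}_{q_0,R}+\av{v_l}_{q_0,R}\lesssim\gamma_R$. Moreover, on any union of consecutive intervals $J_l$ we have $\cV_2(z)^2\lesssim\sum_lv_l^2$, the sum being over the same $l$.
\end{lemma}

\begin{proof}
For every $t\in J_l$,
\[
tu'(t)=-2mP_tD_tf,\qquad z(t_l)=-2(t_l/t)^me^{-(2t_l^m-t^m)L}D_tf .
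\]
Thus the first claim follows from \eqref{eq:incr} and \eqref{eq:basic}. On $J_l$, both $|z|$ and the total variation of $z$ are at most $v_l$. In any partition, each $J_l$ contains an endpoint of at most two increments which leave $J_l$. This gives the second claim.
\end{proof}

The next lemma is our substitute for the optional stopping theorem.

\begin{lemma}\label{lem:key}
Let $S\in\cD_j$, let $\cQ$ be a finite family of disjoint cubes $Q\prec S$, and let $\mathcal R$ be the set of cubes $R$ such that $Q\prec R\preceq S$ for some $Q\in\cQ$. Then
\begin{equation}\label{eq:key}
\sum_{Q\in\cQ}|Q|\,\av{U_{k(Q)}-U_j}_{q_0,Q}^2\lesssim\mathcal E:=\sum_{R\in\mathcal R}|R|\gamma_R^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $l\ge j$ let $E_l$ be the union of the cubes in $\mathcal R\cap\cD_l$. We only consider the finitely many $l$ with $E_l\ne\emptyset$. Put $\beta_l(y)=\dist(y,E_l)/t_l$. The sets $E_l$ decrease, so that
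\begin{equation}\label{eq:beta}
\beta_{l+1}\ge2\beta_l .
\end{equation}
By \eqref{eq:incr} we have $U_{l+1}-U_l=4m(F_l+F_l')$, where
\[
F_l=\int_{J_l}D_t\big(\one{\{\beta_l\le1\}}D_tf\big)\frac{dt}t,\qquad
F_l'=\int_{J_l}D_t\big(\one{\{\beta_l>1\}}D_tf\big)\frac{dt}t .
\]

We begin with the terms $F_l$. Let $g_l=\one{\{\beta_l\le1\}}h_l$, $g=(\sum g_l^2)^{1/2}$ and $F=\sum F_l$. Every point with $\beta_l\le1$ is within $Ct_l$ of the center of a cube of $\mathcal R\cap\cD_l$. Hence $\|g\|_{L^2}^2\lesssim\mathcal E$. By duality and \eqref{eq:quad} for $D_t^*$, we also get $\|F\|_{L^2}^2\lesssim\mathcal E$. For $Q\in\cQ$ and $k=k(Q)$, we recover the partial sum by averaging $F$ at the scale of $Q$:
\begin{equation}\label{eq:recover}
\sum_{l<k}F_l=P_{t_k}F-\sum_{l\ge k}P_{t_k}F_l+\sum_{l<k}(1-P_{t_k})F_l .
\end{equation}
By \eqref{eq:off}, \eqref{eq:orth} and \eqref{eq:basic},
\[
\av{P_{t_k}F}_{q_0,Q}\lesssim\inf_Q\cM_{p_0}F,\qquad
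\av{P_{t_k}F_l}_{q_0,Q}\lesssim\theta^{m(l-k)}\inf_Q\cM_{p_0}g\quad(l\ge k).
\]
The cubes $Q$ are disjoint and $p_0<2$, so the first two terms of \eqref{eq:recover} contribute $O(\mathcal E)$ to \eqref{eq:key}.

For the third term, notice that for disjoint cubes $Q\subseteq R$ and any function $v$
\begin{equation}\label{eq:jensen}
\Big\langle\sum_Q\av{v}_{q_0,Q}\one{Q}\Big\rangle_{q_0,R}\le\av{v}_{q_0,R}.
\end{equation}
Fix $i=k-l\ge1$. Using \eqref{eq:jensen}, the inequality $q_0>2$, and then \eqref{eq:orth} and \eqref{eq:basic}, we obtain
\begin{align*}
\sum_l\sum_{Q\in\cQ\cap\cD_{l+i}}|Q|\av{(1-P_{t_{l+i}})F_l}_{q_0,Q}^2
&\le\sum_l\sum_{R\in\cD_l}|R|\av{(1-P_{t_{l+i}})F_l}^2_{q_0,R}\\
&\lesssim\theta^{2mi}\sum_l\|\cM_{p_0}g_l\|_{L^2}^2\lesssim\theta^{2mi}\mathcal E .
\end{align*}
The square roots of these bounds are summable in $i$, which settles the third term.

We turn to the terms $F'_l$. It is enough to prove $\|\sum_la_l\|_{L^2}^2\lesssim\mathcal E$, where
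\[
a_l=\sum_{Q\in\cQ,\ k(Q)>l}\av{F_l'}_{q_0,Q}\one{Q}.
\]
We discard the $l$ for which $\{\beta_l>1\}$ is empty. For $R\in\mathcal R\cap\cD_l$ let
\[
b_R=1+\dist(x_R,\{\beta_l>1\})/t_l .
\]
Taking $M'=M+4n+2$ in \eqref{eq:basic}, we get $\av{F_l'}_{q_0,R}\lesssim b_R^{-2n-1}\gamma_R$. Let $\varphi\ge0$ with $\|\varphi\|_{L^2}=1$. Since $a_l$ is supported in $E_l$, H\"older's inequality and \eqref{eq:jensen} give
\[
\int\varphi\sum_la_l\lesssim\sum_{R\in\mathcal R}|R|\,b_R^{-2n-1}\gamma_R\av{\varphi}_{q_0',R}
\le\mathcal E^{1/2}\Big(\sum_{R\in\mathcal R}b_R^{-4n-2}|R|\av{\varphi}^2_{q_0',R}\Big)^{1/2}.
\]
Consider the cubes with $2^\nu\le b_R<2^{\nu+1}$. For such a cube $R\in\cD_l$, choose $y_R$ with $\beta_l(y_R)>1$ and $d(x_R,y_R)\le b_Rt_l$, and let $B_R=B(y_R,t_l/2)$. On $B_R$ we have $1/2<\beta_l<2^{\nu+2}$. By \eqref{eq:beta}, a given point can therefore lie in $B_R$ for at most $\nu+3$ generations $l$, and in each generation for $O(2^{\nu n})$ cubes. Furthermore
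\[
|R|\lesssim2^{\nu n}|B_R|,\qquad\av{\varphi}_{q_0',R}\lesssim2^{\nu n}\inf_{B_R}\cM_{q_0'}\varphi .
\]
Hence these cubes contribute at most $C(\nu+3)2^{-2\nu}\|\cM_{q_0'}\varphi\|_{L^2}^2$ to the last sum. Since $q_0'<2$, summing over $\nu\ge0$ concludes the proof.
\end{proof}

We shall also need a known device for passing from averages to pointwise values.

\begin{lemma}\label{lem:avg}
Let $1\le a\le p<q_0$, and let $h_Q\ge0$ be supported in the cube $Q$. Then
\[
\Big\|\Big(\sum h_Q^a\Big)^{1/a}\Big\|_{L^p}\le C\Big\|\Big(\sum\av{h_Q}_{q_0,Q}^a\one{Q}\Big)^{1/a}\Big\|_{L^p},
\]
with $C=1$ if $q_0=\infty$.
\end{lemma}

\begin{proof}
The case $q_0=\infty$ is obvious. Otherwise, for $\varphi\ge0$ we have
\[
\int h_Q^a\varphi\le\av{h_Q}^a_{q_0,Q}|Q|\av{\varphi}_{(q_0/a)',Q}\lesssim\av{h_Q}^a_{q_0,Q}\int_Q\cM_{(q_0/a)'}\varphi ,
\]
and $\cM_{(q_0/a)'}$ is bounded on $L^{(p/a)'}$. The claim follows by duality.
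\end{proof}

\section{Variation and jumps: Theorems \ref{the:main} and \ref{the:sq}}\label{sec:var}

In this section $\gamma_R$ denotes any numbers with $\gamma_R\ge\gamma_R(f)$. Lemmas \ref{lem:short} and \ref{lem:key} remain true for them. Since $\cV_r$ decreases with $r$, we assume $2<r<q_0$. We shall use the elementary inequalities
\begin{equation}\label{eq:elem}
\cN_{2\lambda}(u+v)\le\cN_\lambda(u)+\cN_\lambda(v),\qquad\lambda^a\cN_\lambda(u)\le\cV_a(u)^a .
\end{equation}

\subsection{The estimate on a tree}
A \emph{tree} with top $Q_0$ is a finite set $\cT$ of cubes $R\preceq Q_0$ which contains, along with $R$, all cubes between $R$ and $Q_0$. Let $\cT^+$ consist of the cubes of $\cT$ and their children. The process stopped on $\cT$, and the corresponding remainder, are
\[
W_k=\sum_{R\in\cT,\ k(R)<k}\one{R}\,(U_{k(R)+1}-U_{k(R)}),\qquad
Z=\Big(\sum_{R\in\cT}\one{R}\,v_{k(R)}^2\Big)^{1/2},
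\]
where $k\ge k(Q_0)$. On a cube $Q\in\cT^+$ we have $W_{k(Q)}=U_{k(Q)}-U_{k(Q_0)}$.

\begin{proposition}\label{pro:tree}
Assume that $\sum_{R\in\cT}\gamma_R^2\one{R}\le1$. Then for $r\le p<q_0$ and all $\lambda>0$
\begin{equation}\label{eq:tree}
\av{\cV_r(W)}_{p,Q_0}+\av{\lambda\cN_\lambda(W)^{1/2}}_{p,Q_0}+\av{Z}_{p,Q_0}\le C(p,r).
\end{equation}
If $q_0=\infty$, then $Z\lesssim1$ and $\av{\cV_r(W)}_{p,Q_0}\le C(r)\sqrt p$.
\end{proposition}

\begin{proof}
The bounds for $Z$ follow from Lemmas \ref{lem:short} and \ref{lem:avg}. All averages without a specified set are taken over $Q_0$.

\emph{Step 1: counting the stopping cubes.} For $\lambda>0$ we define a family $\cS_\lambda$, starting from $Q_0$. The \emph{successors} of $S\in\cS_\lambda$ are the maximal cubes $Q\in\cT^+$, $Q\prec S$, such that
\[
\av{U_{k(Q)}-U_{k(S)}}_{q_0,Q}>\lambda ,
\]
and they are added to $\cS_\lambda$. Let $n_\lambda(x)$ be the number of cubes of $\cS_\lambda\setminus\{Q_0\}$ containing $x$. We claim that
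\begin{equation}\label{eq:count}
\av{n_\lambda}_p\le C(\lambda^{-2}+p),\qquad1\le p<\infty,
\end{equation}
with $C$ independent of $p$ and $\lambda$.

Call a successor $Q$ of $S$ \emph{quick} if $\sum_{Q\prec R\preceq S}\gamma_R^2\le\epsilon\lambda^2$. Apply Lemma \ref{lem:key} to the family $\cQ$ of the quick successors of $S$. The cubes of $\mathcal R$ containing a given point form a chain, and the smallest of them lies above a quick cube. Thus $\sum_{\mathcal R}\gamma_R^2\one{R}\le\epsilon\lambda^2\one{S}$, and \eqref{eq:key} gives
\[
\sum_{Q\in\cQ}|Q|\le C\epsilon|S|\le(2e)^{-2}|S|
\]
for a suitable fixed $\epsilon>0$. On the other hand, by the assumption on $\cT$, a point belongs to at most $1/(\epsilon\lambda^2)$ successors which are not quick. So, if $k\ge2/(\epsilon\lambda^2)$ is an integer and $n_\lambda(x)\ge k$, at least half of the first $k$ successors containing $x$ are quick. There are at most $2^k$ choices for the positions of the quick ones. Therefore
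\[
|\{n_\lambda\ge k\}|\le2^k(2e)^{-k}|Q_0|=e^{-k}|Q_0| ,
\]
which implies \eqref{eq:count}.

\emph{Step 2: chaining.} Let $W^\lambda_k(x)=W_{k(S)}(x)$, where $S$ is the last cube of $\cS_\lambda$ containing $x$ with $k(S)\le k$. By construction
\begin{equation}\label{eq:approx}
\av{W_{k(Q)}-W^\lambda_{k(Q)}}_{q_0,Q}\le\lambda\qquad\text{for all }Q\in\cT^+ .
\end{equation}
As the tree is finite, $W^\lambda=W$ a.e.\ when $\lambda$ is small enough. The sequence $d_k=W_k^{\lambda/2}-W_k^\lambda$ starts from $0$, and changes its value at $x$ only at the generations of the cubes of $\cS_\lambda\cup\cS_{\lambda/2}$ containing $x$. Hence
\[
\cV_a(d)\le2\Big(\sum_{Q\in(\cS_\lambda\cup\cS_{\lambda/2})\setminus\{Q_0\}}\one{Q}|d_{k(Q)}|^a\Big)^{1/a},
\]
and $\av{d_{k(Q)}}_{q_0,Q}\le2\lambda$ by \eqref{eq:approx}. For $2<a\le p<q_0$, Lemma \ref{lem:avg} and \eqref{eq:count} give
\[
\av{\cV_a(d)}_p\lesssim\lambda\av{n_\lambda+n_{\lambda/2}}_{p/a}^{1/a}\lesssim\lambda^{1-2/a}(1+\lambda^2p)^{1/a}.
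\]
We apply this to $\lambda,\lambda/2,\lambda/4,\dots$ and sum, obtaining
\begin{equation}\label{eq:fine}
\av{\cV_a(W-W^\lambda)}_p\lesssim\lambda^{1-2/a}(1+\lambda^2p)^{1/a}.
\end{equation}

Next, let $Q$ be a successor of $S$ and let $R$ be the parent of $Q$. Then $\av{U_{k(R)}-U_{k(S)}}_{q_0,R}\le\lambda$ and $|R|\lesssim|Q|$, so by Lemma \ref{lem:short}
\[
\av{U_{k(Q)}-U_{k(S)}}_{q_0,Q}\lesssim\lambda+\gamma_R .
\]
The successors containing a given point have distinct parents, all in $\cT$. By Cauchy--Schwarz, the sum of the corresponding $\gamma_R$ is at most $n_\lambda^{1/2}$. Lemma \ref{lem:avg} with $a=1$ now yields
\begin{equation}\label{eq:coarse}
\av{\cV_1(W^\lambda)}_p\lesssim\av{\lambda n_\lambda+n_\lambda^{1/2}}_p .
\end{equation}
If $q_0=\infty$, the constants in \eqref{eq:fine} and \eqref{eq:coarse} do not depend on $p$. Choosing $\lambda=p^{-1/2}$ and $a=r$, and using \eqref{eq:count}, we get both bounds for $\cV_r(W)$.

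\emph{Step 3: jumps.} Choose $a>2$ such that $\tilde p=ap/2<q_0$. If $\lambda\ge1$, then $\lambda\cN_\lambda(W)^{1/2}\le\cV_a(W)^{a/2}$ by \eqref{eq:elem}, and we apply the bound just proved with exponents $a$ and $\tilde p$. If $\lambda<1$, then \eqref{eq:elem} gives
\[
\lambda^2\cN_\lambda(W)\le\lambda^2n_\lambda+2^a\lambda^{2-a}\cV_a(W-W^\lambda)^a .
\]
By \eqref{eq:count}, and by \eqref{eq:fine} with exponent $\tilde p$, both terms have $L^{p/2}$ averages bounded uniformly in $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{the:sq}}\label{sub:glob}
By monotone convergence it is enough to consider $u(t)$ for $t$ in a finite union of consecutive intervals $J_l$. We use only cubes of the corresponding generations, and the constants will not depend on this truncation. Let
\[
\Sigma(R)^2=\sum_{R'\succeq R}\gamma_{R'}^2,\qquad\Gamma^2=\sum_R\gamma_R^2\one{R},\qquad O_i=\{\Gamma>2^{i-1}\}\quad(i\in\mathbb{Z}).
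\]
Cubes with $\Sigma(R)=0$ do not contribute, by Lemma \ref{lem:short}. The cubes with $2^{i-1}<\Sigma(R)\le2^i$ form a union of trees whose tops are disjoint and contained in $O_i$. On each of these trees $\sum\gamma_R^2\one{R}\le4^i$. Let $W^{(i)}$ and $Z^{(i)}$ be the sums of the processes and of the remainders of these trees, and put
\[
Y_i=\cV_r(W^{(i)})+\lambda\cN_{\lambda/2}(W^{(i)})^{1/2}+Z^{(i)} .
\]

At each point, the processes $W^{(i)}$ move on consecutive intervals of generations, and their increments add up to those of $U$. A jump of $U$ of size greater than $\lambda/2$ is either a jump of one $W^{(i)}$, or involves several of them. Each $W^{(i)}$ is involved in at most two jumps of the second kind. Thus their number $k$ satisfies $\lambda k^{1/2}\le\lambda k\le4\sum_i\cV_r(W^{(i)})$. Together with Lemma \ref{lem:short} and \eqref{eq:elem}, this proves
\[
Y:=\cV_r(u)+\lambda\cN_\lambda(u)^{1/2}\lesssim\sum_iY_i .
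\]

Choose $\tilde p\in[r,q_0)$ and $\epsilon>0$ such that $\delta:=(1-\epsilon)\tilde p/s>p$. The function $Y_i$ vanishes outside the tops $Q$ of the $i$-th family. By Proposition \ref{pro:tree} and homogeneity,
\begin{equation}\label{eq:atom}
\av{Y_i}_{\tilde p,Q}\lesssim2^i
\end{equation}
on each top. Since $w$ is doubling and belongs to $RH_{s'}$, we have
\begin{equation}\label{eq:RH}
w(E)\lesssim(|E|/|Q|)^{1/s}w(Q),\qquad E\subseteq Q .
\end{equation}
Chebyshev's inequality then gives, for $i<j$,
\[
w\{Y_i>2^{j-\epsilon(j-i)}\}\lesssim2^{-\delta(j-i)}w(O_i).
\]
For $i\ge j$ the function $Y_i$ vanishes outside $O_j$. Consequently
\begin{equation}\label{eq:dist}
w\{Y>C2^j\}\lesssim\sum_{i\le j}2^{-\delta(j-i)}w(O_i).
\end{equation}
We multiply by $2^{jp}$ and either sum or take the supremum over $j$. Since $\delta>p$, the strong and weak norms of $Y$ are bounded by those of $\Gamma$. For $\gamma_R=\gamma_R(f)$ we have $\Gamma\lesssim Gf$, and (i) follows.

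To prove (ii), we can take $\sigma=1$. Choose $j$ with $\rho\le t_j\lesssim\rho$. Only boundedly many cubes $Q_0\in\cD_j$ meet $B$, and they satisfy $|Q_0|\lesssim|B|$. For each of them, let $\cT$ consist of the cubes $R\preceq Q_0$, down to an arbitrary finite generation, which contain a point where $Gf\le1$. If it is not empty, this is a tree with $\sum_\cT\gamma_R^2\one{R}\lesssim1$. At a point where $Gf\le1$ the process is not stopped before the last generation, so there the truncated variation of $u$ is at most $\cV_r(W)+C$. The bound $\av{\cV_r(W)}_{p,Q_0}\lesssim\sqrt p$ and Chebyshev's inequality with $p\simeq\tau^2$ give (ii). \qed

\medskip
The same argument applies to several functions at once.

\begin{proposition}\label{pro:many}
Let $q_0=\infty$, $0<p<\infty$, $w\in A_\infty$ and $f_1,\dots,f_N\in L^2(\Omega)$. Put $\gamma_R=\max_\kappa\gamma_R(f_\kappa)$. Then
\[
\big\|\max_\kappa\cV_rf_\kappa\big\|_{L^p(w)}\lesssim\sqrt{\log(1+N)}\,\Big\|\Big(\sum_R\gamma_R^2\one{R}\Big)^{1/2}\Big\|_{L^p(w)} .
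\]
\end{proposition}

\begin{proof}
We build the trees from the common coefficients $\gamma_R$, and let $Y_i$ be the maximum over $\kappa$ of the $N$ functions $\cV_r(W^{(i)})+Z^{(i)}$. With $p_*=\max\{\tilde p,\log N\}$, Proposition \ref{pro:tree} gives on each top
\[
\av{Y_i}_{\tilde p,Q}\le\av{Y_i}_{p_*,Q}\lesssim N^{1/p_*}\sqrt{p_*}\,2^i\lesssim\sqrt{\log(1+N)}\,2^i .
\]
We use this in place of \eqref{eq:atom} and conclude as in \eqref{eq:dist}.
\end{proof}

\subsection{Proof of Theorem \ref{the:main}}
The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:G}
If $M$ is large enough, $0<p<\infty$ and $w\in A_\infty$, then $\|Gf\|_{L^p(w)}\lesssim\|\cM_{p_0}f\|_{L^p(w)}$ for $f\in L^2(\Omega)$. The same holds with $L^{p,\infty}(w)$ norms on both sides.
\end{lemma}

By Muckenhoupt's theorem, $\cM_{p_0}$ is bounded on $L^p(w)$ if $p>p_0$ and $w\in A_{p/p_0}$, and it maps $L^{p_0}(w)$ to $L^{p_0,\infty}(w)$ if $w\in A_1$ (see \cite{ST} for weights on doubling spaces). Theorem \ref{the:main} now follows from Theorem \ref{the:sq}(i) and Lemma \ref{lem:G}. \qed

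\section{Maximal multipliers: proof of Corollary \ref{cor:mult}}\label{sec:mult}

The operator $L=H$ satisfies (H) with $p_0=1$, $q_0=\infty$. We can assume $\alpha\le n+1$. By the self-improvement of Muckenhoupt classes, there is $a$ with $p_\alpha<a<\min\{2,p\}$ and $w\in A_{p/a}$. Fix $\beta$ with $n/a<\beta<\alpha$.

We use the kernel estimate of \cite[Lemmas 2.2 and 4.3]{DOS}: if $K$ is supported in a fixed compact subset of $(0,\infty)$, then
\begin{equation}\label{eq:DOS}
\int|K(t^mH)(x,y)|^2\Big(1+\frac{d(x,y)}t\Big)^{2\beta}d\mu(y)\lesssim\frac{\|K\|^2_{W^{\alpha,\infty}}}{|B(x,t)|}.
\end{equation}
The condition on $F_i$ does not depend on the choice of $\phi$, up to a constant. So we may assume that $\sum_j\phi(t_j^m\xi)=1$ for $\xi>0$. Define
\[
\gamma_j=\sum_{R\in\cD_j}\gamma_R(f)\one{R},\qquad\Gamma_j=\big(A_{t_j}^{2\beta}\gamma_j^2\big)^{1/2}.
\]
For $t\in J_l$ and any $t'\in J_j$ we can write
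\[
D_tF_i(H)\phi(t_j^mH)f=K(t_j^mH)D_{t'}f,
\]
where
\[
K(\xi)=F_i(t_j^{-m}\xi)\,\phi(\xi)\,(t/t')^m\exp\big(-(t^m-t'^m)t_j^{-m}\xi\big).
\]
We have $\|K\|_{W^{\alpha,\infty}}\lesssim c_{lj}$, with $c_{lj}=\theta^{m(l-j)}$ for $j\le l$, and with $c_{lj}=\theta^{(m+\beta+n)(j-l)}$ for $j>l$ thanks to the exponential factor. We apply \eqref{eq:DOS} and Cauchy--Schwarz, and average over $t'$, using $\int_Rh_j^2\lesssim|R|\gamma_R(f)^2$ for $R\in\cD_j$. Summing over $j$, we get
\[
|D_tF_i(H)f|\lesssim\sum_jc_{lj}\Gamma_j,\qquad t\in J_l,
\]
uniformly in $i$. By \eqref{eq:A},
\[
\Gamma_j(y)\lesssim\max\{1,t_l/t_j\}^{\beta+n/2}\big(1+d(x,y)/t_l\big)^{\beta+n/2}\,\Gamma_j(x).
\]
Since $M$ is large, it follows that
\begin{equation}\label{eq:common}
\max_i\gamma_R(F_i(H)f)\lesssim\sum_j\theta^{m|l-j|}\Gamma_j(x),\qquad x\in R\in\cD_l .
\end{equation}

Next we estimate $\Gamma_j$. A cube of $\cD_j$ meeting $B_\nu=B(x,2^\nu t_j)$ has measure at least $c2^{-\nu n}|B_\nu|$. Hence $\gamma_j\lesssim2^{\nu n/a}\cM_a\gamma_j(x)$ on $B_\nu$, and
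\[
\frac1{|B(x,t_j)|}\int_{B_\nu}\gamma_j^2\lesssim2^{\nu n}\,2^{\nu n(2-a)/a}\,\cM_a\gamma_j(x)^2=2^{2\nu n/a}\cM_a\gamma_j(x)^2 .
\]
As $\beta>n/a$, this gives $\Gamma_j\lesssim\cM_a\gamma_j$.

Finally, $F_i(0)=0$ implies that $e^{-tH}F_i(H)f\to0$ in $L^2$ as $t\to\infty$, while the limit as $t\to0$ is $F_i(H)f$. Thus $|F_i(H)f|\le\cV_3(F_i(H)f)$ a.e. By Proposition \ref{pro:many} and \eqref{eq:common},
\[
\big\|\max_i|F_i(H)f|\big\|_{L^p(w)}\lesssim\sqrt{\log(1+N)}\,\Big\|\Big(\sum_j(\cM_a\gamma_j)^2\Big)^{1/2}\Big\|_{L^p(w)} .
\]
The weighted Fefferman--Stein inequality states that $\cM$ is bounded on $L^{p/a}(w;\ell^{2/a})$ for $w\in A_{p/a}$; it follows from Muckenhoupt's theorem by extrapolation. It bounds the last norm by $C\|Gf\|_{L^p(w)}$, and Lemma \ref{lem:G} concludes the proof. \qed

\appendix
\section{Proof of Lemma \ref{lem:G}}

The argument adapts those of \cite{BK} and \cite{AM}. By \eqref{eq:quad} and Fubini's theorem, $G$ is bounded on $L^2$. Covering $X$ by balls of radius $t$ and using \eqref{eq:A}, we see that for $M>6n$
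\begin{equation}\label{eq:comp}
\big(A^M_t|Tf|^2\big)^{1/2}\lesssim\big(A_t^{M/4}|f|^{p_0}\big)^{1/p_0},\qquad T\in\cO_t .
\end{equation}
We write $\gamma_l(f)=\sum_{R\in\cD_l}\gamma_R(f)\one{R}$.

We first show that $G$ is of weak type $(p_0,p_0)$. Let $f\in L^2\cap L^{p_0}$ and $\sigma>0$. We may assume $\sigma^{-p_0}\|f\|_{L^{p_0}}^{p_0}<|X|$. Let $Q$ run over the maximal cubes with $\av{f}_{p_0,Q}>\sigma$. Then $f=g+\sum b_Q$ with $b_Q=f\one{Q}$, and
\[
|g|\le\sigma,\qquad\av{b_Q}_{p_0,Q}\lesssim\sigma,\qquad\sum|Q|\le\sigma^{-p_0}\|f\|_{L^{p_0}}^{p_0}.
\]
Fix an integer $\nu>n/m$. For $Q\in\cD_k$ let $\rho=t_k$ and $T_Q=1-(1-P_\rho)^\nu\in\cO_\rho$. Applying H\"older's inequality on the cubes of $\cD_k$, we find
\[
|(T_Qb_Q,\varphi)|\lesssim\sigma|Q|\inf_Q\cM_{q_0'}\varphi,
\qquad\text{hence}\qquad
\Big\|\sum T_Qb_Q\Big\|_{L^2}^2\lesssim\sigma^2\sum|Q| .
\]
So $g+\sum T_Qb_Q$ is handled by the $L^2$ bound, and it remains to prove
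\begin{equation}\label{eq:bad}
\sum_l\int_{X\setminus B(x_Q,C\rho)}\gamma_l(b_Q-T_Qb_Q)\lesssim\sigma|Q| .
\end{equation}

For $l<k$, by \eqref{eq:orth} and \eqref{eq:comp} the integrand is at most
\[
C\sigma\theta^{m\nu(k-l)}(1+d(x,x_Q)/t_l)^{-n-1},
\]
and its integral is $O(\sigma\theta^{(m\nu-n)(k-l)}|Q|)$. For $l\ge k$ we treat $b_Q$ and $T_Qb_Q$ separately. Outside $B(x_Q,C\rho)$, \eqref{eq:comp} gives $\gamma_l(b_Q)\lesssim\sigma(t_l/d(x,x_Q))^{n+1}$, with integral $O(\sigma\theta^{l-k}|Q|)$. Moreover $D_tT_Q\in(t/\rho)^m\cO_\rho$ for $t\le\rho$, by Lemma \ref{lem:off}. By Cauchy--Schwarz with the weight $\pi=(1+d(\cdot,x_Q)/\rho)^{n+1}$,
\[
\int\gamma_l(T_Qb_Q)\lesssim|Q|^{1/2}\Big(\int_{J_l}\int|D_tT_Qb_Q|^2\pi\,d\mu\frac{dt}t\Big)^{1/2}\lesssim\sigma\theta^{m(l-k)}|Q| .
\]
Summing over $l$ we obtain \eqref{eq:bad}.

Now restrict to finitely many generations, and define $\Sigma$ and $\Gamma$ as in Section \ref{sub:glob}, with $\gamma_R=\gamma_R(f)$. The set $\{\Gamma>\sigma\}$ is the disjoint union of the maximal cubes $Q$ with $\Sigma(Q)>\sigma$. On such a cube
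\[
\Gamma^2\le\sigma^2+\sum_{R\preceq Q}\gamma_R^2\one{R}.
\]
Suppose that $\cM_{p_0}f\le\epsilon\sigma$ at some point of $Q$, and let $B=B(x_Q,Ct_{k(Q)})$ with $C$ large. By \eqref{eq:comp},
\[
\gamma_R(f\one{X\setminus B})\lesssim\theta^{k(R)-k(Q)}\epsilon\sigma,\qquad R\preceq Q .
\]
We apply the weak type estimate to $f\one{B}$. For small $\epsilon$ this gives $|\{\Gamma>2\sigma\}\cap Q|\lesssim\epsilon^{p_0}|Q|$. Since $w$ satisfies \eqref{eq:RH} for some $s$, we arrive at
\[
w\{\Gamma>2\sigma,\ \cM_{p_0}f\le\epsilon\sigma\}\lesssim\epsilon^{p_0/s}\,w\{\Gamma>\sigma\}.
\]
By \eqref{eq:comp}, $\Gamma$ is bounded by a multiple of $\cM_{p_0}f$ which depends on the truncation. Its norm is therefore finite whenever that of $\cM_{p_0}f$ is, and the last term can be absorbed for small $\epsilon$. This proves the strong and weak estimates for $\Gamma$, uniformly in the truncation, and the lemma follows by monotone convergence. \qed

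\end{document}
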